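# Compressible flow between no-slip walls with independent Mach number and vertical viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the isentropic compressible Navier–Stokes equations in a periodic channel with no-slip walls, Mach number $\epsilon$, vertical viscosity $\nu$ and ill-prepared data. Masmoudi, Sun, Wang and Zhang obtained a uniform lifespan when $\nu=\epsilon^\kappa$ with $0<\kappa<3$, under a small-divisor condition on the channel. For smooth compatible data we remove both restrictions: the lifespan is uniform over all small $\epsilon$ and all $\nu\in(0,1]$, in every channel. We also prove convergence and acoustic damping rates throughout this range.

## 1. Introduction

Let $\Omega=\mathbb T^2\times(0,a)$, with arbitrary periods and coordinates $(x_h,z)$. Put $\nabla_\nu=(\nabla_h,\sqrt\nu\,\partial_z)$ and $\Delta_\nu=\Delta_h+\nu\partial_z^2$. We consider
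$$
\begin{cases}
\partial_t\rho+\operatorname{div}(\rho u)=0,\\
\rho(\partial_t+u\cdot\nabla)u+\epsilon^{-2}\nabla P(\rho)=\mu\Delta_\nu u+\lambda\nabla\operatorname{div}u+f,\\
u|_{\partial\Omega}=0 .
\end{cases}\tag{1}
$$
Here $\mu,\lambda>0$ are fixed, and $P$ is smooth with $P'>0$ and $P'(1)=1$. The main case is $f=0$; the force is used to construct initial data.

### Known results

The best previous result for this problem is due to Masmoudi, Sun, Wang and Zhang [1, Theorems 1.1 and 1.2]. They take a polytropic pressure and assume that

* the dimensions of $\Omega$ satisfy a small-divisor condition;
* $\nu=\epsilon^\kappa$ with $0<\kappa<3$.

They prove existence on a uniform time interval. Their solution stays within $O(\epsilon+(\epsilon\nu)^{1/4}+\nu^{3/4})$, in $L^2$, of a multiscale approximate solution. For $\kappa\ge3$ they outline a possible approach. They describe the case of fixed $\nu$, with no-slip walls and ill-prepared data, as unaddressed for strong solutions.

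The other uniform estimates with boundaries that we know concern Navier slip conditions [2, 3, 4], or no-slip walls with well-prepared data, most recently [5]. For weak solutions and fixed viscosity, acoustic damping by a no-slip wall was discovered in [6]. For the incompressible limit $\nu\to0$, see [7, 8].

### Results

Set $\phi=z(a-z)$. We use the commuting vector fields
$$Z_0=\epsilon\partial_t,\qquad Z_1=\partial_1,\qquad Z_2=\partial_2,\qquad Z_3=\phi\partial_z .$$
A derivative $Z^\alpha$ is *tangential* if $\alpha_3=0$. Write $\|\cdot\|$ for the norm of $L^2(\Omega)$, and
$$[g]_j=\sum_{|\alpha|\le j}|Z^\alpha g|,\qquad \|g\|_j=\big\|[g]_j\big\|,\qquad |g|_j=\big\|[g]_j\big\|_{L^\infty(\Omega)}.$$
Define
$$p=\frac{P(\rho)-P(1)}{\epsilon},\quad U=(p,u),\quad V=\frac{u_3}{\phi},\quad W=(p,u_h,V),\quad \eta=\epsilon+(\epsilon\nu)^{1/4}.$$

The equations determine all time derivatives at $t=0$. We call smooth data and a smooth force **$(k,M)$-admissible** if $\partial_t^ju(0)|_{\partial\Omega}=0$ for all $j\ge0$, and
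$$|W(0)|_{3k}\le M,\qquad \int_0^1|f|_{2k}\,dt+\epsilon\sup_{[0,1]}|f|_{2k}\le M .$$
Only $\epsilon\partial_t$ occurs in these bounds, so the data may be large and ill-prepared.

**Theorem 1.** *Let $k\ge11$ and $M\ge1$. There are $T,\epsilon_0\in(0,1)$ and $C$, depending only on $k,M,\Omega,\mu,\lambda,P$, with the following property. For all $\epsilon\in(0,\epsilon_0]$, all $\nu\in(0,1]$ and all $(k,M)$-admissible data, (1) has a unique smooth solution on $[0,T]$. It satisfies $\frac12\le\rho\le2$ and*
$$\sup_{[0,T]}|W|_k+\Big(\nu\int_0^T\|\partial_zu\|_k^2\,dt\Big)^{1/2}\le C. \tag{2}$$

Let $f=0$. Every fixed $U_0\in C_c^\infty(\Omega)$ is admissible for small $\epsilon$, with $M$ independent of $\epsilon,\nu$. Indeed, each $Z_0^jU(0)$ is a differential expression in $U_0$ that depends smoothly on $(\epsilon,\nu)$ and is supported in $\operatorname{supp}U_0$. General profiles need only a small correction.

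**Proposition 2.** *Let $U_0=(p_0,v_0+\nabla\psi_0)$ be smooth, with $\operatorname{div}v_0=0$ and $v_{0,3}|_{\partial\Omega}=0$. Suppose the odd $z$-derivatives of $p_0$ and $\psi_0$ vanish on $\partial\Omega$. For each $k\ge11$ there is $M$ such that, for all small $\epsilon$ and all $\nu\in(0,1]$, there are $(k,M)$-admissible data $U_0^{\epsilon,\nu}$, with $f=0$, satisfying $\|U_0^{\epsilon,\nu}-U_0\|\le M\eta$.*

This is the $C^\infty$ version of the class of profiles used in [1].

Let $\mathbb P$ be the Leray projection and $\mathbb Q=I-\mathbb P$.

**Theorem 3.** *In Theorem 1 take $f=0$ and $k\ge20$. The following estimates hold with constants independent of $\epsilon$ and $\nu$.*

**(a)** *Let $v^\nu$ be any Leray–Hopf solution of $\partial_tv+\mathbb P(v\cdot\nabla v-\mu\Delta_\nu v)=0$, $v|_{\partial\Omega}=0$. Then*
$$\sup_{[0,T]}\|\mathbb Pu-v^\nu\|\lesssim\|\mathbb Pu(0)-v^\nu(0)\|+\epsilon+(\epsilon\nu)^{1/4}.$$

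**(b)** *Let $v$ be a fixed smooth divergence-free solution of $\partial_tv+\mathbb P(v\cdot\nabla v)=\mu\Delta_hv$, $v_3|_{\partial\Omega}=0$, on $[0,T']\subset[0,T]$. Then*
$$\sup_{[0,T']}\|\mathbb Pu-v\|\lesssim\|\mathbb Pu(0)-v(0)\|+\epsilon+\nu^{1/4}.$$

**(c)** *The acoustic part satisfies*
$$\|\nabla_h(p,\mathbb Qu)\|_{L^2((0,T)\times\Omega)}\lesssim\min\{1,(\epsilon/\nu)^{1/4}\}.$$

**(d)** *Let $U^a=(p^a,u^a)$ solve the equivalent system (3) below with residual $F_1+(0,\nabla F_2)$. Suppose that $u^a|_{\partial\Omega}=0$, that its density lies in $[\frac12,2]$, and that $|U^a|_1+|\operatorname{div}u^a|_0\lesssim1$. Then*
$$\sup_{[0,T]}\|U-U^a\|+\|\nabla_\nu(u-u^a)\|_{L^2L^2}\lesssim\|(U-U^a)(0)\|+\|F_1\|_{L^1L^2}+\|F_2\|_{L^2L^2}.$$

### Comparison with [1]

No relation between $\epsilon$ and $\nu$, and no arithmetic condition, is needed. Theorem 1 covers:

* $\nu=\epsilon^\kappa$ for every $\kappa>0$, and arbitrarily smaller $\nu$;
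* $\nu\to0$ at a fixed small Mach number;
* $\nu=1$, the isotropic no-slip problem with ill-prepared data.

Parts (b) and (c) give the $L^2$ convergence and damping rates of [1] in this whole range. Part (a) gives a rate that tends to zero with $\epsilon$, uniformly in $\nu\in(0,1]$.

There is a cost in the data. We assume smoothness and compatibility of all orders, whereas [1] imposes two compatibility conditions. Thus we do not cover every individual datum allowed in [1]. By Proposition 2, however, we reach every smooth profile, with an error no larger than that of [1]. We claim no uniform estimate for $\partial_z\rho$. Like the energy estimates of [1], ours use $\lambda>0$.

### Method

The restriction $\kappa<3$ enters [1] through terms such as $\epsilon^2\partial_zu\cdot\nabla p$ in the equation for $\partial_zp$. Our uniform estimates never use that equation. We apply $\partial_z$ to the effective viscous flux (see [9]) and recover $p$ from a relaxation equation.

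The main new step is a direct uniform $L^\infty$ bound. We remove the singular pressure gradient by a vertical integral operator, in the spirit of Ukai [10]. We then combine weighted energy estimates at all scales between $\sqrt\nu$ and $1$ with a Bernstein-type maximum principle.

The conormal framework follows [11]. The recovery of normal derivatives from $\epsilon\partial_t$ and the weighted vorticity estimate follow [2] and [1].

We use the classical local theory for fixed $\epsilon,\nu$ in the following form. *Smooth compatible data with positive density give a unique local smooth solution. It continues as long as $\|(\rho,u)\|_{W^{2,\infty}}+\|1/\rho\|_{L^\infty}$ stays bounded.* See [12, 13], and [1, Theorem 5.2] for the present viscous operator. That operator is symmetric, has constant coefficients and is coercive on $H_0^1$, which is all the local theory uses. Smoothness follows as usual from parabolic regularity for $u$ and transport estimates for $\rho$.

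## 2. Preliminaries

### 2.1 The equations

Put
$$D=\partial_t+u\cdot\nabla,\qquad d=\operatorname{div}u,\qquad r=\frac{\rho-1}\epsilon,\qquad b=\frac1{\rho P'(\rho)} .$$
Since $u\cdot\nabla=u_h\cdot\nabla_h+VZ_3$, we have $\rho D=\partial_t+N$ and $bD=\partial_t+N'$, where
$$N=rZ_0+\rho(u_h\cdot\nabla_h+VZ_3),\qquad N'=\tfrac{b-1}{\epsilon}Z_0+b(u_h\cdot\nabla_h+VZ_3).$$
The coefficients of $N$ and $N'$ are smooth functions of $(\epsilon,W)$ that vanish at $W=0$.

Let $\mathcal L_0=\partial_t-\mu\Delta_\nu$ and $\mathcal L=\mathcal L_0+N$. Then (1) becomes
$$bDp+\epsilon^{-1}d=0,\qquad \mathcal Lu+\nabla(\epsilon^{-1}p-\lambda d)=f. \tag{3}$$

Define $\bar\lambda=\lambda+\mu\nu$ and the effective flux $G=p-\epsilon\bar\lambda d$. Using $\partial_z^2u_3=\partial_zd-\operatorname{div}_h\partial_zu_h$, we can write the components of (3) as
$$\partial_zu_3=-\operatorname{div}_hu_h-Z_0p-\epsilon N'p, \tag{4}$$
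$$\partial_zG=-Z_0u_3+\epsilon\big(\mu\Delta_hu_3-\mu\nu\operatorname{div}_h\partial_zu_h-Nu_3+f_3\big), \tag{5}$$
$$\epsilon\mu\nu\,\partial_z^2u_h=Z_0u_h+\nabla_hG-\epsilon\big(\mu\Delta_hu_h-\mu\nu\nabla_hd-Nu_h+f_h\big). \tag{6}$$
Let $\mathcal M=1+\epsilon^2\bar\lambda\,bD$. The identities $\epsilon bDp=-d$ and $\epsilon\bar\lambda d=p-G$ give
$$\mathcal Mp=G,\qquad \mathcal Md=-Z_0G-\epsilon N'G. \tag{7}$$

### 2.2 Standing assumptions

Until the end of Section 4 we consider a smooth solution on $[0,T]$ with $(k,M)$-admissible data. We assume
$$\sup_{[0,T]}|W|_k\le R,\qquad R\ge M .$$
Set $m=2k$ and $n=k+4$.

In these sections, constants in $\lesssim$ are independent of $\epsilon,\nu,T,M,R$, while $C_R$ may depend on $R$. We take $T$ and $\epsilon$ small in terms of $R$. In particular $\rho,b\in[\frac12,2]$, and each factor $C_R(\sqrt T+\sqrt\epsilon)$ below is as small as needed. **Our goal is $\sup|W|_k\lesssim M$.**

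For $\sqrt\nu\le\delta\le1$ define
$$\theta_\delta=\frac{\sqrt\delta}{\delta+\phi},\qquad \|g\|_{L^2_\delta}=\|\theta_\delta g\|.$$
Direct computation gives
$$\|\theta_\delta\|\lesssim1,\qquad |Z_3\theta_\delta|\lesssim\theta_\delta,\qquad \nu|(\theta_\delta^2)''|\lesssim\theta_\delta^2. \tag{8}$$

The letter $X$ denotes $L^2$, $L^\infty$ or $L^2_\delta$, and $\|g\|_{X,j}=\|[g]_j\|_X$. The norm $\|g\|_{j,i}$ is $\|g\|_j$ with the sum restricted to $\alpha_3\le i$. Angle brackets denote the corresponding $L^2(0,T)$ norms; for example, $\langle g\rangle_j^2=\int_0^T\|g\|_j^2\,dt$.

### 2.3 Products and embeddings

We have $\phi[g]_j\approx[\phi g]_j$ and $[u]_j\lesssim[W]_j$. Since $\partial_zu_3=Z_3V+\phi'V$, we also have $[d]_j\lesssim[W]_{j+1}$.

In a product of derivatives of $W$ of total order at most $2k+1$, at most one factor has order greater than $k$. So each coefficient $c$ of $N$ satisfies $[c]_j\le C_R[W]_j$ for $j\le m$. For $|\alpha|\le j\le m$, Leibniz' rule gives, pointwise,
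$$|[Z^\alpha,N]g|\le C_R\sum_{i=1}^j[W]_i[g]_{j+1-i},\qquad |[Z^\alpha,N]U|+[NU]_{j-1}\le C_R[W]_j. \tag{9}$$
If $|\alpha|\le j\le m-1$ and $|g|_{k-1}\le C_R$, it follows that
$$|[Z^\alpha,N]g|\le C_R([W]_j+[g]_j). \tag{10}$$
The same bounds hold for $N'$.

Hardy's inequality $\|g/\phi\|_X\lesssim\|\partial_zg\|_X$ holds when $g|_{\partial\Omega}=0$. For $X=L^2_\delta$ it follows from the unweighted case, because $\theta_\delta$ decreases with the distance to the wall. Apply it to tangential derivatives of $u_3$, and use $Z_3V=\partial_zu_3-\phi'V$ for the other derivatives. This gives
$$\|V\|_{X,j}\lesssim\|\partial_zu_3\|_{X,j},\qquad \|V\|_m\lesssim\|\partial_zu_3\|_{m,0}+\|\partial_zu_3\|_{m-1}. \tag{11}$$

The embedding $H^1_zH^2_{x_h}\subset L^\infty$ gives
$$|g|_j\lesssim\|g\|_{j+2}+\|\partial_zg\|_{j+2}. \tag{12}$$
We also need a version adapted to boundary layers:
$$\|g\|_{L^\infty}\lesssim\sup_{\sqrt\nu\le\delta\le1}\|g\|_{L^2_\delta,2}+\sum_{|\beta|\le2}\|\sqrt\nu\,\partial_z\nabla_h^\beta g\|_{L^2_{\sqrt\nu}}. \tag{13}$$
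To prove it, consider by symmetry $z\le a/2$. On the strip $a\delta/4\le z\le a\delta/2$ we have $\phi\approx\delta$ and $\theta_\delta\approx\delta^{-1/2}$. Rescale $z$ by $\delta$ and use $H^2\subset L^\infty$. On the remaining strip $0\le z\le a\sqrt\nu/2$, rescale by $\sqrt\nu$ and use $H^1_zH^2_{x_h}\subset L^\infty$.

### 2.4 Three linear lemmas

**Lemma 4.** *For $q\in\{2,\infty\}$, $\ \|g\|_{L^q(0,T;X)}\lesssim\|g(0)\|_X+\|\mathcal Mg\|_{L^q(0,T;X)}$.*

*Proof.* We have $Dg+(\epsilon^2\bar\lambda b)^{-1}g=(\epsilon^2\bar\lambda b)^{-1}\mathcal Mg$. For $X=L^\infty$, integrate along characteristics. Otherwise multiply by $\theta^2g$, with $\theta=1$ or $\theta_\delta$, and integrate. Since $|\operatorname{div}(\theta^2u)|\le C_R\theta^2$, the damping absorbs the transport term. In all cases
$$\|g(t)\|_X\le e^{-ct/\epsilon^2}\|g(0)\|_X+C\epsilon^{-2}\int_0^te^{-c(t-s)/\epsilon^2}\|\mathcal Mg(s)\|_X\,ds.$$
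Young's convolution inequality finishes the proof. ∎

Fix a large constant $K$. For a smooth vector function $g$ and $j\le m$, set
$$\Phi=\sum_{|\alpha|\le j}K^{-\alpha_3}|Z^\alpha g|^2,\qquad \Psi=\sum_{|\alpha|\le j}K^{-\alpha_3}|\nabla_\nu Z^\alpha g|^2,\qquad \mathcal R=\sum_{|\alpha|\le j}\big|Z^\alpha\mathcal Lg-[Z^\alpha,N]g\big|.$$

**Lemma 5.** *If $K$ is large enough in terms of $k$ and $a$, then pointwise*
$$\mathcal L\Phi+\mu\Psi\le2\Phi^{1/2}\mathcal R. \tag{14}$$
*The same holds for $\mathcal L_0$, with $N$ replaced by $0$.*

*Proof.* We have
$$\mathcal L|Z^\alpha g|^2+2\mu|\nabla_\nu Z^\alpha g|^2=2Z^\alpha g\cdot\big(Z^\alpha\mathcal Lg-[Z^\alpha,N]g+\mu\nu[Z^\alpha,\partial_z^2]g\big).$$
The last commutator vanishes if $\alpha_3=0$. Otherwise write $Z^\alpha g=Z_3^i\tilde g$, where $\tilde g$ is a tangential derivative of $g$. Put $A_l=|\partial_zZ_3^l\tilde g|$.

By induction, $[Z_3^i,\partial_z^2]=\sum_{l<i}(c_{il}\partial_z^2+c'_{il}\partial_z)Z_3^l$ with smooth coefficients. Moreover $|Z_3^i\tilde g|=\phi A_{i-1}$ and $\phi\partial_z^2=\partial_zZ_3-\phi'\partial_z$. Hence
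$$K^{-i}\big|Z_3^i\tilde g\cdot[Z_3^i,\partial_z^2]\tilde g\big|\lesssim K^{-i}A_{i-1}\sum_{l\le i}A_l\lesssim K^{-1/2}\sum_{l\le i}K^{-l}A_l^2.$$
After summation these terms contribute at most $CK^{-1/2}\mu\Psi\le\mu\Psi$. ∎

**Lemma 6.** *Let $g$ be smooth on $[0,T]\times\partial\Omega$, and let $j\le m$. Suppose its tangential derivatives are bounded by $A>0$ up to order $j$ on $[0,T]$, and up to order $2j$ at $t=0$. Then there is a smooth function $\mathcal Hg$ on $[0,T]\times\overline\Omega$ with*
$$\mathcal L_0\mathcal Hg=0,\qquad \mathcal Hg|_{\partial\Omega}=g,\qquad \sup_{[0,T]}|\mathcal Hg|_j\lesssim A.$$

*Proof.* Let $\chi_0\in C_c^\infty(-1,1)$ equal $1$ near $0$. For $\tau=t/\epsilon\in[-1,0]$, extend $g$ by the Borel series
$$\sum_{i\ge0}\frac{\tau^i}{i!}\chi_0(\tau/\tau_i)\,Z_0^ig(0).$$
Take $\tau_i=1$ for $i\le j$. For $i>j$ take $\tau_i$ so small that the series converges smoothly and these terms have total $C^j_{\tau,x_h}$ norm at most $A$. The extension is smooth, vanishes near $t=-\epsilon$, and has tangential derivatives $O(A)$ up to order $j$.

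Solve the heat equation $\mathcal L_0\mathcal Hg=0$ with these boundary values and zero data at $t=-\epsilon$. Lemma 5 gives $\mathcal L_0\Phi\le0$. On the wall $\Phi\lesssim A^2$, because derivatives containing $Z_3$ vanish there. The maximum principle gives the bound. ∎

## 3. Energy estimates

Put $Q=M+C_R(\sqrt T+\epsilon)\langle W\rangle_m$.

**Step 1: tangential derivatives.** Apply a tangential $Z^\alpha$, $|\alpha|\le m$, to (3) and test with $Z^\alpha U$. The singular terms cancel because $Z^\alpha u=0$ on the wall. The function $\partial_tb+\operatorname{div}(bu)=(b-\rho\,\partial_\rho b)d$ is bounded by $C_R$. By (9),
$$\frac12\frac{d}{dt}\int\big(b|Z^\alpha p|^2+\rho|Z^\alpha u|^2\big)+\mu\|\nabla_\nu Z^\alpha u\|^2+\lambda\|Z^\alpha d\|^2\lesssim\big(|f|_m+C_R\|W\|_m\big)\|Z^\alpha U\|.$$
Therefore
$$\sup\|U\|_{m,0}+\langle(\nabla_\nu u,d,\partial_zu_3)\rangle_{m,0}\lesssim Q. \tag{15}$$

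**Step 2: weighted vorticity.** Let $\omega=\partial_zu_h-\nabla_hu_3$. By (3),
$$\mathcal L\omega=\partial_zf_h-\nabla_hf_3-[\partial_z,N]u_h+[\nabla_h,N]u_3.$$
If $N=\sum c_iZ_i$, then $\phi[\partial_z,N]=\sum(Z_3c_i)Z_i+\phi'c_3Z_3$. Also $\phi[\omega]_i\lesssim[W]_{i+1}$. So for $g=\omega$ and $j=m-1$ in Lemma 5, the product rules give
$$\|\phi\mathcal R\|\lesssim|f|_m+C_R\|W\|_m .$$

Multiply (14) by $\phi^2$ and integrate, using the continuity equation. There are no boundary terms. Since $|u_3(\phi^2)'|\le C_R\phi^2$ and $\|\phi\Phi^{1/2}\|\lesssim\|W\|_m$, we get
$$\frac d{dt}\int\rho\phi^2\Phi+\mu\int\phi^2\Psi\le C\mu\nu\int\Phi+\big(C|f|_m+C_R\|W\|_m\big)\|\phi\Phi^{1/2}\|.$$
Separating the terms with $\alpha_3=0$ gives
$$\nu\Phi\le\nu\sum_{|\alpha|\le m-1,\ \alpha_3=0}|Z^\alpha\omega|^2+K^{-1}\phi^2\Psi.$$
The first term is controlled by (15). The second is absorbed if $K$ was chosen large. Thus
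$$\sup\|\phi\omega\|_{m-1}+\langle(\phi\nabla_h\omega,\sqrt\nu\,\omega)\rangle_{m-1}\lesssim Q. \tag{16}$$

**Step 3: all conormal derivatives.** Let $B_i=\langle(p,u,G,\epsilon\nabla_hu)\rangle_{m,i}$. By (15), $B_0\lesssim Q$. We claim that $B_{i+1}\lesssim B_i+Q$.

Equations (4), (5) and the definitions of $\omega$ and $G$ give
$$
\begin{aligned}
Z_3u_h&=\phi\omega+\phi\nabla_hu_3,\\
Z_3u_3&=-\phi(\operatorname{div}_hu_h+Z_0p+\epsilon N'p),\\
Z_3(\epsilon\nabla_hu_h)&=\epsilon\phi\nabla_h\omega+\phi\nabla_h(\epsilon\nabla_hu_3),\\
Z_3(\epsilon\nabla_hu_3)&=\phi\nabla_h\big(\bar\lambda^{-1}(p-G)-\epsilon\operatorname{div}_hu_h\big),\\
Z_3G&=\phi\big(-Z_0u_3+\mu(1-\nu)\operatorname{div}_h(\epsilon\nabla_hu_3)-\epsilon\mu\nu\operatorname{div}_h\omega-\epsilon Nu_3+\epsilon f_3\big).
\end{aligned}
$$
By (9) and (16), each right side has $\langle\cdot\rangle_{m-1,i}$ norm $\lesssim B_i+Q$. This controls every component of $B_{i+1}$ except $p$.

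For $p$, (7) gives $\mathcal MZ^\alpha p=Z^\alpha G-\epsilon^2\bar\lambda[Z^\alpha,N']p$. Lemma 4 yields $\langle p\rangle_{m,i+1}\lesssim\langle G\rangle_{m,i+1}+Q$, which proves the claim.

Hence $\langle U\rangle_m\lesssim Q$. By (11), (15) and (4), also $\langle V\rangle_m\lesssim Q$. Absorbing the small term in $Q$, we conclude that
$$\langle W\rangle_m+Q\lesssim M. \tag{17}$$

**Step 4: bounds at each time.** Integrating $\epsilon\frac d{dt}\|Z^\alpha W\|^2=2\int Z_0Z^\alpha W\cdot Z^\alpha W$ gives
$$\sqrt\epsilon\,\sup\|W\|_{m-1}\lesssim M .$$
Consequently $\epsilon C_R\|W\|_{m-1}\lesssim M$ at every time.

Use this in (4) and (5), together with (16) and $p=G+\epsilon\bar\lambda d$. It shows that the three functions
$$Z_3u_h-\phi\nabla_hu_3,\qquad \partial_zu_3+\operatorname{div}_hu_h+Z_0p,\qquad Z_3p+\phi Z_0u_3$$
have $\|\cdot\|_{m-3}$ norm $\lesssim M$. Starting from (15), induction on the number of factors $Z_3$ gives $\|U\|_{m-2}\lesssim M$. Then $\|\partial_zu_3\|_{m-3}\lesssim M$, and (11) gives $\|W\|_{m-3}\lesssim M$.

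Next, (6) gives $\epsilon\nu\|\partial_z^2u_h\|_{m-3}\lesssim M$. Tangential derivatives of $\partial_zu_h$ have zero vertical mean, and $Z_3\partial_zu_h=\phi\partial_z^2u_h$. Hence $\epsilon\nu\|\partial_zu_h\|_{m-3}\lesssim M$. Now (5) bounds $\|\partial_zG\|_{m-4}$. With (12) we obtain
$$\sup_{[0,T]}\Big(\|W\|_{m-3}+\|\partial_zG\|_{m-4}+|G|_{m-6}+\epsilon\nu|\partial_zu_h|_{m-5}\Big)\lesssim M. \tag{18}$$

The assumption $k\ge11$ gives the three inequalities used next:
$$n+4\le m-3,\qquad n+1\le m-6,\qquad 2n+3\le3k.$$

## 4. The uniform sup-norm estimate

**Step 5: removing the pressure.** Fix $\chi\in C_c^\infty(0,a)$ with $\int\chi=1$. For a vector field $F$, define
$$SF(x_h,z)=\int_0^a\chi(s)\Big(F_h(x_h,s)+\int_s^z\nabla_hF_3(x_h,s')\,ds'\Big)ds,$$
$$S'F=\int_0^a(\chi''F_h+\chi'\nabla_hF_3)\,ds.$$
Direct computation gives
$$S\nabla q=\nabla_hq,\qquad \partial_zSF=\nabla_hF_3,\qquad S\partial_z^2F=\partial_z^2SF+S'F.$$
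Furthermore,
$$|SF|_j+|S'F|_j\lesssim\|F\|_{j+3}. \tag{19}$$
For tangential derivatives, this follows from $H^2(\mathbb T^2)\subset L^\infty$. For the others, apply (12) at order $j-1$ to $Z_3SF=\phi\nabla_hF_3$.

By (3), $\mathcal Lu-f$ is a gradient. Its horizontal part therefore equals $S(\mathcal Lu-f)$, which gives
$$\mathcal Lu_h=\mathcal L_0Su+SNu-\mu\nu S'u+f_h-Sf.$$

By (18) and (19), $|Su|_{n+1}\lesssim M$. At $t=0$, tangential derivatives of $Su$ up to order $2n+2$ are bounded by $C|u(0)|_{2n+3}\lesssim M$. So Lemma 6 applies with $j=n+1$. Set
$$\ell=Su-\mathcal H(Su|_{\partial\Omega}),\qquad w=u_h-\ell .$$
Then $\sup|\ell|_{n+1}\lesssim M$ and $|w(0)|_n\lesssim M$. Also $w|_{\partial\Omega}=0$, and
$$\mathcal Lw=SNu-\mu\nu S'u-N\ell+f_h-Sf .$$
This equation has no singular term.

By (9), (18) and (19), $|SNu|_n+|S'u|_n\le C_R$. For $j\le n$ we also have $[N\ell]_j+[w]_j\le C_R(1+[W]_j)$. Using (10), the quantities of Lemma 5 for $g=w$ and $j\le n$ satisfy
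$$\Phi^{1/2}+\mathcal R\lesssim|f|_m+C_R(1+[W]_j). \tag{20}$$

**Step 6: estimates in two families of norms.** Let $(X,j)$ be either $(L^2_\delta,n)$, with $\sqrt\nu\le\delta\le1$, or $(L^\infty,k+1)$. In both cases $\|1\|_X\lesssim1$. Put $Y=\langle W\rangle_{X,j}$. We first show that
$$\sup\|w\|_{X,j}\lesssim M+C_R\sqrt T(1+Y). \tag{21}$$

Every $Z^\alpha w$ vanishes on the wall, so $\Phi$ and $\partial_z\Phi$ vanish there. If $X=L^\infty$, the maximum principle applied to (14) gives
$$\sup_{t,x}\Phi\le\|\Phi(0)\|_{L^\infty}+4\sup_{t,x}\Phi^{1/2}\int_0^T\|\mathcal R\|_{L^\infty}\,dt.$$
With (20), this proves (21).

If $X=L^2_\delta$, multiply (14) by $\theta_\delta^2$, integrate, and use (8):
$$\frac d{dt}\int\rho\,\theta_\delta^2\Phi+\mu\int\theta_\delta^2\Psi\le C_R\int\theta_\delta^2\Phi+2\|\theta_\delta\Phi^{1/2}\|\,\|\theta_\delta\mathcal R\|.$$
Gronwall's inequality and (20) give (21). They also give
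$$\|\Psi^{1/2}\|_{L^2(0,T;L^2_\delta)}\lesssim M+C_R\sqrt T(1+Y). \tag{22}$$

Next differentiate (7). By (18), $|G|_{n+1}\lesssim M$. Together with (9) and (10), this gives, for $|\alpha|\le i\le n$,
$$|\mathcal MZ^\alpha(p,d)|\lesssim M+\epsilon C_R\big([W]_i+[d]_i\big). \tag{23}$$
Lemma 4 and absorption yield $\langle(p,d)\rangle_{X,j}\lesssim M+\epsilon C_RY$.

Finally, $u_h=w+\ell$, and (11) bounds $V$ in terms of $d-\operatorname{div}_hu_h$. Hence
$$Y\lesssim M+\langle(w,\nabla_hw,p,d)\rangle_{X,j}\lesssim M+C_R(\sqrt T+\epsilon)(1+Y)+\langle\nabla_hw\rangle_{X,j}. \tag{24}$$

**Step 7: closing the estimate.** First take $(X,j)=(L^2_\delta,n)$. The last term in (24) is controlled by (22), so $Y\lesssim M$. Thus (21) and (22) are bounded by $CM$, uniformly in $\delta$.

Apply (13) to $Z^\alpha w$ for $|\alpha|\le n-2=k+2$. We get
$$\langle w\rangle_{L^\infty,k+2}\lesssim M.$$

Now take $(X,j)=(L^\infty,k+1)$. The bound just proved controls the last term in (24), so again $Y\lesssim M$. Then (21) gives $\sup|u_h|_{k+1}\lesssim M$.

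Use (23) with $i=k$, and Lemma 4 with $X=L^\infty$ and $q=\infty$. This gives $\sup|(p,d)|_k\lesssim M+\epsilon C_R\lesssim M$. By (11), $|V|_k\lesssim|d|_k+|u_h|_{k+1}\lesssim M$. We have proved
$$\sup_{[0,T]}|W|_k\le C_*M, \tag{25}$$
with $C_*\ge1$ independent of $\epsilon,\nu,T,M,R$.

## 5. Proofs of Theorem 1 and Proposition 2

**Proof of Theorem 1.** Take $R=2C_*M$, and choose $T$ and $\epsilon_0$ as required above. By continuity, (25) holds on the part of $[0,T]$ where the smooth solution exists. So do (16)–(18), which also give the dissipation bound in (2).

It remains to check the continuation criterion. In this paragraph bounds may depend on $\epsilon$ and $\nu$. By (18), (25), (5) and (6), the functions
$$\nabla u,\quad \nabla_h\nabla u,\quad \partial_z^2u_h,\quad \nabla_h\partial_z^2u_h,\quad \nabla G,\quad \nabla_h\nabla G$$
are bounded. Differentiating the transport equation $Dp=(G-p)/(\epsilon^2\bar\lambda b)$ and using Gronwall's inequality bounds $\nabla p$. Then $\nabla d=\nabla(p-G)/(\epsilon\bar\lambda)$ is bounded, and hence so is $\nabla^2u$. Differentiating (5) in $z$ now bounds $\partial_z^2G$. A second differentiation of the transport equation bounds $\nabla^2p$. Thus the solution continues to time $T$. ∎

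We record a consequence. From now on, constants may depend on $M$. Equations (4)–(6) can be written as
$$Z_0(G,u)+(\operatorname{div}u,\nabla G)=(0,\epsilon f)+\mathcal E,\qquad \sup_{[0,T]}\|\mathcal E\|_{k-2}\lesssim\eta. \tag{26}$$
Indeed, up to terms that are $O(\epsilon)$ in $|\cdot|_{k-2}$, the error $\mathcal E$ consists of $\epsilon\mu\nu\partial_z^2u_h$ and $-\epsilon\mu\nu\operatorname{div}_h\partial_zu_h$. Their conormal derivatives up to order $k-2$ are $O(1)$ by (6) and (18). They are also $O(\epsilon\nu\phi^{-2})$ by (2). Finally,
$$\|\min(1,\epsilon\nu\phi^{-2})\|\lesssim(\epsilon\nu)^{1/4}. \tag{27}$$

**Proof of Proposition 2.** We generate the data by forcing the fluid from rest for a time $\epsilon$.

By reflection across the walls, the acoustic problem
$$\partial_\tau p^*+\operatorname{div}u^*=0,\qquad \partial_\tau u^*+\nabla p^*=0,\qquad u_3^*|_{\partial\Omega}=0$$
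has a smooth solution equal to $U_0$ at $\tau=0$. Its divergence-free part $v_0$ is stationary.

Let $\bar p$ be the mean of $p_0$, and let $\Delta_N$ be the Neumann Laplacian. Put
$$\xi^*=-\nabla\Delta_N^{-1}(p_0-\bar p)+\int_0^\tau u^*\,d\tau'.$$
Then $(p^*,u^*)=(\bar p-\operatorname{div}\xi^*,\partial_\tau\xi^*)$. Choose a smooth $\zeta(\tau)$ equal to $0$ near $-1$ and to $1$ near $0$, and set
$$(\tilde p,\tilde u)=\big(\bar p-\operatorname{div}(\zeta\xi^*),\ \partial_\tau(\zeta\xi^*)\big),\qquad F=\partial_\tau\tilde u+\nabla\tilde p .$$
The function $F$ vanishes near $\tau=-1$ and near $\tau=0$. Extend it by zero outside $[-1,0]$.

Solve (1) from the state $(p,u)=(\bar p,0)$ at $t=-\epsilon$, with force $f=\epsilon^{-1}F(t/\epsilon)$. After a time shift, these data are $(3k,M')$-admissible with $M'$ independent of $\epsilon,\nu$. For small $\epsilon$, Theorem 1 gives a smooth solution up to $t=0$, with $|W(0)|_{3k}\lesssim1$. Since $f$ vanishes near $t=0$, the state $U_0^{\epsilon,\nu}:=U(0)$ is compatible to all orders with the unforced system.

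By (26), $(G,u)-(\tilde p,\tilde u)$ solves the acoustic system for $\tau\in[-1,0]$ with source $\mathcal E$. It has zero initial data and zero normal velocity on the wall. The energy estimate bounds it by $C\eta$. Since $p=G+O(\epsilon)$, the proposition follows. ∎

## 6. Proof of Theorem 3

Now $f=0$ and $k\ge20$. Unless stated otherwise, $O(\eta)$ refers to $L^\infty(0,T;L^2)$.

### 6.1 Three tools

**Projections.** For smooth $F$ and smooth $g$ of mean zero,
$$\|\mathbb PF\|_j\lesssim\|F\|_j,\qquad |\mathbb PF|_j\lesssim|F|_{j+3},\qquad |(\nabla,\nabla^2)\Delta_N^{-1}g|_j\lesssim|g|_{j+3}. \tag{28}$$
These operators commute with tangential derivatives. For the first two bounds, use
$$\partial_z(\mathbb QF)_h=\nabla_h(\mathbb QF)_3,\qquad \partial_z(\mathbb PF)_3=-\operatorname{div}_h(\mathbb PF)_h .$$
Induction on $\alpha_3$ gives the $L^2$ bound. Applying (12) to $(\mathbb QF)_h$ and $(\mathbb PF)_3$ gives the $L^\infty$ bound. For $q=\Delta_N^{-1}g$, use $H^2$ regularity, the embedding $H^1_zH^2_{x_h}\subset L^\infty$ and the identity $\partial_z^2q=g-\Delta_hq$, with the same induction.

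**Incompressible stability.** Call $\tilde v$ a *$\gamma$-solution* if it is smooth and divergence-free, vanishes on the wall, satisfies $|\tilde v|_1\lesssim1$, and obeys
$$\Big|\int(\mathcal L_0\tilde v+\tilde v\cdot\nabla\tilde v)\cdot\varphi\Big|\le\beta(t)\big(\|\varphi\|+\|\nabla_\nu\varphi\|\big),\qquad \|\beta\|_{L^2_t}\lesssim\gamma,$$
for all divergence-free $\varphi\in H_0^1$. If $v'$ is another $\gamma$-solution, or a Leray–Hopf solution as in (a), then
$$\sup\|v'-\tilde v\|\lesssim\|(v'-\tilde v)(0)\|+\gamma. \tag{29}$$
This is the usual weak–strong energy estimate for $e=v'-\tilde v$. By Hardy's inequality and $\partial_ze_3=-\operatorname{div}_he_h$, its only nonlinear term satisfies
$$\Big|\int(e\cdot\nabla\tilde v)\cdot e\Big|\lesssim|\tilde v|_1\big(\|e\|+\|e_3/\phi\|\big)\|e\|\lesssim(\|e\|+\|\nabla_he\|)\|e\|.$$
The horizontal dissipation and Gronwall's inequality give (29).

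Hardy's inequality also gives
$$\|v_1\cdot\nabla v_1-v_2\cdot\nabla v_2\|\lesssim(|v_1|_1+|v_2|_1)\|v_1-v_2\|_1 \tag{30}$$
for divergence-free fields tangent to the wall.

**Kato's corrector [14].** Fix $\zeta\in C_c^\infty([0,a/2))$ with $\zeta(0)=0$ and $\zeta'(0)=1$. For a horizontal field $g$ on the wall and $0<\delta\le1$, define near $z=0$
$$\mathcal C_\delta g=\big(\zeta'(z/\delta)g,\ -\delta\zeta(z/\delta)\operatorname{div}_hg\big).$$
Use the reflected formula near $z=a$. This field is divergence-free, equals $(g,0)$ on the wall, and is supported within $O(\delta)$ of it. If the tangential derivatives of $g$ up to order two are bounded by $A$, then
$$|\mathcal C_\delta g|_1\lesssim A,\qquad \|\mathcal C_\delta g\|_1+\delta\|\partial_z\mathcal C_\delta g\|\lesssim A\sqrt\delta. \tag{31}$$

### 6.2 Proof of (a)

Write $u=y+\nabla\psi$ with $y=\mathbb Pu$. By (29), it suffices to construct an $\eta$-solution $\tilde v$ with $\tilde v=y+O(\eta)$.

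*The interior correction.* We have $r=G+O(\epsilon)$ in $L^\infty$. By (26), $rZ_0u=-\nabla(G^2/2)+O(\eta)$. Thus (3) gives
$$\mathcal L_0u+u\cdot\nabla u=\text{gradient}+O(\eta). \tag{32}$$
Applying $\mathbb P$ to the velocity equation in (26) gives $\|Z_0y\|_1\lesssim\eta$.

We remove the interaction of $y$ with $\nabla\psi$ by integrating the acoustic field in time (compare [15]). Let $\bar r$ be the mean of $r$, and put
$$\xi=-\nabla\Delta_N^{-1}(r-\bar r),\qquad c=\xi\cdot\nabla y+y\cdot\nabla\xi .$$
The continuity equation gives $Z_0\xi=\nabla\psi+\epsilon\mathbb Q(ru)$.

The fields $y$, $\xi$, $\nabla\psi$ and $\mathbb Q(ru)$ are tangent to the wall. By (28), they are bounded in $|\cdot|_{16}$, as are the gradients of the last three, and $|y|_{17}\lesssim1$. Differentiation along any of these fields is therefore a combination of $Z_1,Z_2,Z_3$ with bounded coefficients. It follows that
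$$|c|_{16}\lesssim1,\qquad \|\partial_zc\|\lesssim1+\|\partial_zu\|_1,\qquad Z_0c=\nabla\psi\cdot\nabla y+y\cdot\nabla\nabla\psi+O(\eta).$$
In particular $\|\nabla_\nu c\|_{L^2L^2}\lesssim1$ by (2). Since $\nabla\psi\cdot\nabla\nabla\psi$ is a gradient, (32) becomes
$$\mathcal L_0(u+\epsilon c)+y\cdot\nabla y=\text{gradient}+O(\eta)-\epsilon\mu\Delta_\nu c. \tag{33}$$

*The oscillating layer.* Apply Lemma 6 with $j=16$ to $\xi_h|_{\partial\Omega}$. The required initial bounds follow from admissibility and (28). Put
$$\Xi=\mathcal H(\xi_h|_{\partial\Omega}),\qquad B=\epsilon\mu\nu\big(\partial_z^2\Xi,\ -\partial_z\operatorname{div}_h\Xi\big).$$
Then $\operatorname{div}B=0$, $\mathcal L_0B=0$ and $B_h=Z_0\Xi-\epsilon\mu\Delta_h\Xi$.

We have $|\Xi|_{16}+\epsilon\nu|\partial_z^2\Xi|_{14}\lesssim1$. Interpolation in $z$ shows that tangential derivatives of $B_3$ up to order $13$ are $O(\sqrt{\epsilon\nu})$ in $L^\infty$. The same bounds give $[B]_{13}\lesssim\min(1,\epsilon\nu\phi^{-2})$.

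Set $v_1=\mathbb P(u+\epsilon c+B)$. By (27) and (28),
$$|v_1|_1\lesssim1,\qquad \|v_1-y\|_1\lesssim\eta.$$
The horizontal trace of $v_1$ is
$$g=(Z_0\xi_h-\nabla_h\psi)-\epsilon\mu\Delta_h\xi_h+\epsilon(\mathbb Pc)_h-(\mathbb QB)_h .$$
The first three terms are $O(\epsilon)$, together with their tangential derivatives up to order two.

For the last term, $\mathbb QB$ is a harmonic gradient with normal trace $B_3$. Hence $\|\mathbb QB\|\lesssim\|B_3\|_{L^2(\partial\Omega)}$, and likewise for tangential derivatives. Since $\partial_z(\mathbb QB)_h=\nabla_h(\mathbb QB)_3$, the embedding $H^1_zH^2_{x_h}\subset L^\infty$ bounds this term by $C\sqrt{\epsilon\nu}$. So (31) applies to $g$ with $A\lesssim\sqrt\epsilon$.

*The remaining trace.* Let $\delta=\sqrt{\epsilon\nu}$ and $\tilde v=v_1-\mathcal C_\delta g$. For $\varphi\in H_0^1$, the $L^2$ norm of $\varphi$ on the support of the corrector is $\lesssim\delta\|\partial_z\varphi\|$. Writing $\partial_t=\epsilon^{-1}Z_0$ and using (31), we get
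$$\Big|\int\mathcal L_0\mathcal C_\delta g\cdot\varphi\Big|\lesssim\sqrt{\epsilon\delta}\Big(\frac{\delta}{\epsilon\sqrt\nu}+1+\frac{\sqrt\nu}{\delta}\Big)\|\nabla_\nu\varphi\|\lesssim(\epsilon\nu)^{1/4}\|\nabla_\nu\varphi\|.$$

The operator $\mathcal L_0$ maps gradients to gradients. Hence (33) holds with $v_1$ in place of $u+\epsilon c$. Also $\|\tilde v-y\|_1\lesssim\eta$, so (30) lets us replace $y\cdot\nabla y$ by $\tilde v\cdot\nabla\tilde v$. Finally, integrate the term $\epsilon\Delta_\nu c$ by parts. This shows that $\tilde v$ is an $\eta$-solution. ∎

### 6.3 Proof of (b)

Let $v'=v-\mathcal C_{\sqrt\nu}(v_h|_{\partial\Omega})$. Since $v$ is fixed and smooth, (31) shows that the corrector is $O(\nu^{1/4})$ in $\|\cdot\|_1$. Its derivatives $\partial_t$ and $\nabla_\nu$ are $O(\nu^{1/4})$ in $L^2$. By (30), $v'$ is a $\nu^{1/4}$-solution. Apply (29) to $v'$ and $\tilde v$ with $\gamma=\epsilon+\nu^{1/4}$. ∎

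The term $\nu^{1/4}$ cannot be improved. Take $\rho=1$ and a shear flow $u=u_1(t,z)e_1$, which solves the heat equation. Let $u_1(0)=\chi_1(\phi/\sqrt{\epsilon\nu})$, where $\chi_1$ is smooth, $0\le\chi_1\le1$, $\chi_1=0$ near $0$, and $\chi_1=1$ on $[1,\infty)$. These data are uniformly admissible and lie within $O((\epsilon\nu)^{1/4})$ of $v=e_1$. The maximum principle gives $u_1\le\operatorname{erf}(z/\sqrt{4\mu\nu t})$, so $\|u(T)-v\|\gtrsim\nu^{1/4}$.

### 6.4 Proof of (c)

The bound by a constant follows from (2). Put $\gamma=(\epsilon/\nu)^{1/4}$, and note that $\eta+\sqrt\epsilon\lesssim\gamma$.

*The flux on the wall.* Let $\delta=\sqrt{\epsilon\nu}$ and $\chi_\delta=\delta^{-1}\chi(z/\delta)$, with $\chi$ as in Step 5. Since $Z_0u_h=0$ on the wall,
$$\Big|\int\chi_\delta Z_0u_h\,dz\Big|+\epsilon\nu\Big|\int\chi_\delta'\,\partial_zu_h\,dz\Big|\lesssim\sqrt\delta\,\|\partial_z(Z_0u_h,u_h)\|_{L^2_z}.$$
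Also, $\int\chi_\delta\nabla_hG\,dz$ differs from $\nabla_hG|_{z=0}$ by at most $C\sqrt\delta\,\|\partial_z\nabla_hG\|_{L^2_z}$. Average (6) against $\chi_\delta$, and use (2) and (18). We obtain
$$\|\nabla_hG|_{z=0}\|_{L^2((0,T)\times\mathbb T^2)}\lesssim\sqrt{\delta/\nu}+\sqrt\delta+\epsilon\lesssim\gamma. \tag{34}$$

*From the wall to the interior.* We use Ingham's inequality [16]. If real frequencies $\sigma_j$ are separated by at least $g_0$, and $I$ is an interval of length $4\pi/g_0$, then
$$\int_I\Big|\sum_j c_je^{i\sigma_j\tau}\Big|^2d\tau\approx|I|\sum_j|c_j|^2,$$
with absolute constants.

By (26), $A=(G,\nabla\psi)$ solves the acoustic system in $\tau=t/\epsilon$. Its source $\mathcal E'$ is obtained from $\mathcal E$ by applying $\mathbb Q$ to the velocity component.

Fix a horizontal frequency $\kappa\ne0$, and denote Fourier coefficients by hats. A free solution has
$$\hat G=\sum_{j\ge0,\,\pm}c_j^\pm e^{\pm i\sigma_j\tau}\cos(j\pi z/a),\qquad \sigma_j=\sqrt{|\kappa|^2+(j\pi/a)^2}.$$
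Its conserved energy $\|\hat A\|_{L^2_z}^2$ is comparable to $\sum|c_j^\pm|^2$. The frequencies $\pm\sigma_j$ are separated by at least $c/|\kappa|$. So on an interval $I$ of length $L=4\pi|\kappa|/c$, free solutions satisfy
$$\|\hat G|_{z=0}\|_{L^2(I)}^2\approx L\|\hat A\|^2_{L^2_z}.$$

For the forced solution, use Duhamel's formula. Apply the lower bound to the free part, and the upper bound to the integral term. This gives
$$\sqrt L\,\sup_I\|\hat A\|_{L^2_z}\lesssim\|\hat G|_{z=0}\|_{L^2(I)}+L\|\hat{\mathcal E}'\|_{L^2(I;L^2_z)}.$$
Divide $[0,T/\epsilon]$ into such intervals and one remainder of length less than $L$. Returning to the variable $t$, we find
$$\int_0^T\|\hat A\|^2_{L^2_z}\,dt\lesssim\int_0^T\Big(\big|\hat G|_{z=0}\big|^2+|\kappa|^2\|\hat{\mathcal E}'\|^2_{L^2_z}\Big)dt+\epsilon|\kappa|\sup_t\|\hat A\|^2_{L^2_z}.$$

By (2), $\sup_t\|\hat A\|_{L^2_z}^2\lesssim|\kappa|^{-6}$. Multiply by $|\kappa|^2$ and sum over $\kappa\neq0$. By (26) and (34),
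$$\|\nabla_hA\|_{L^2L^2}^2\lesssim\gamma^2+\eta^2+\epsilon\lesssim\gamma^2.$$
Since $\nabla_hp=\nabla_hG+O(\epsilon)$, part (c) follows. ∎

### 6.5 Proof of (d)

Let $\tilde U=(\tilde p,\tilde u)=U-U^a$. Let $N_a,N_a'$ be the operators $N,N'$ built from $U^a$. Then $\tilde U$ solves the linear system (3), with the coefficients of the exact solution and with source
$$-F_1-(0,\nabla F_2)-\big((N'-N_a')p^a,\ (N-N_a)u^a\big).$$
The hypotheses bound $u_3^a/\phi$. By Hardy's inequality, the last term has $L^2$ norm at most
$$C\big(\|\tilde U\|+\|\tilde u_3/\phi\|\big)\lesssim\|\tilde U\|+\|\nabla_h\tilde u\|+\|\operatorname{div}\tilde u\|.$$
Test with $\tilde U$ as in Step 1, and integrate the $F_2$ term by parts. Absorb the derivatives of $\tilde u$ into the dissipation. Gronwall's inequality gives (d). ∎

**Application to the expansion of [1].** In the variables (3), the residual of the approximate solution of [1] consists of bounded multiples of their residual $R^a$, together with
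$$(\rho^a-1)(\mu\Delta_\nu u^a+\lambda\nabla\operatorname{div}u^a).$$
Take $F_2=\lambda(\rho^a-1)\operatorname{div}u^a$. Whenever their quantity $\mathcal M_T^a$ [1, §3.1] is bounded, (d) applies with residual $O(\eta+\nu^{3/4})$. For admissible data within this distance of $U^a(0)$, their error bounds for $U-U^a$ and $\sqrt\nu\,\nabla(u-u^a)$ then hold with no further relation between $\epsilon$ and $\nu$.
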